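\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rx}{\RR\langle x\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The operator convex Positivstellensatz]
{A short proof of the operator convex Positivstellensatz}
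\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positivstellensatz, linear operator inequality, free spectrahedron,
Hankel matrix, Riesz extension theorem, Gleichstellensatz}
\subjclass[2020]{14P10, 47A63 (Primary); 13J30, 15A22, 46L07 (Secondary)}

\begin{document}

\begin{abstract}
This article gives a short proof of Zalar's Positivstellensatz for
noncommutative polynomials positive semidefinite on the solution set of a monic
linear operator inequality. Such a polynomial defines a positive functional on a
space of localizing Hankel operators. We extend the functional by M.~Riesz's
theorem and read off the certificate. The proof needs neither the closedness of
a quadratic module nor the theorems of Arveson, Stinespring and Effros--Winkler.
It treats bounded and unbounded sets, and matrix and operator coefficients, at
the same time, and the linear and univariate Positivstellens\"atze are special
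cases. We also correct a separability clause in the original statement. Finally,
we deduce the linear Gleichstellensatz from the linear case.
\end{abstract}

\maketitle

\section{Introduction}

Subsection \ref{context} recalls the history of the problem. Subsections
\ref{defs}--\ref{intro-linear} contain the definitions and the results, with a
comparison to the earlier proofs, and Subsection \ref{guide} outlines the
remaining sections.

All Hilbert spaces are real unless we say otherwise. The spaces $\cH$, $\cH_1$,
$\cH_2$ and $\cE$ are nonzero and separable.

\subsection{Context}\label{context}
Helton, Klep and McCullough \cite{HKM12} showed that a matrix-valued
noncommutative (nc) polynomial positive semidefinite on the solution set of a
monic linear matrix inequality is a weighted sum of squares. Zalar
\cite[Theorem 1.5]{Z} extended this to linear \emph{operator} inequalities. His
result, the operator convex Positivstellensatz, is our subject. He asked whether
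the polynomial may have operator coefficients too. Jindal, Klep and McCullough
\cite{JKM26} proved, over $\mathbb C$, that it may, and Jindal, Klep and
Vol\v ci\v c \cite{JKV} went on to nc rational functions. All these proofs show
that a cone of weighted squares is closed and then argue by separation.

\subsection{Nc polynomials, linear pencils and LOI sets}\label{defs}
Fix $g\in\NN$. Let $\Rx$ be the free algebra on $x=(x_1,\ldots,x_g)$, with the
involution that reverses words. The length of a word $m$ is $|m|$, and
$\emptyset$ is the empty word. An \textbf{operator-valued nc polynomial} is a
finite sum $F=\sum_m F_m m\in B(\cE,\cK)\otimes\Rx$. We put
$F^*=\sum_m F_m^*m^*$ and call $F$ \textbf{symmetric} if $F^*=F$. Its value at a
tuple $X\in\Sym_n^g$ of real symmetric $n\times n$ matrices is
$F(X)=\sum_m F_m\otimes m(X)$.

A \textbf{monic linear operator pencil} on $\cH$ is a polynomial
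$$L=L_A=I_\cH+\sum_{j=1}^g A_jx_j,\qquad A_j=A_j^*\in B(\cH).$$
The linear operator inequality (LOI) $L(X)\succeq0$ defines the
\textbf{free Hilbert spectrahedron}
$$D_L=(D_L(n))_n,\qquad D_L(n)=\{X\in\Sym_n^g\colon L(X)\succeq0\}.$$
We write $C^*(L)$ for the real $C^*$-algebra generated by
$I_\cH,A_1,\ldots,A_g$. Linear maps are applied to $L$ coefficientwise.

\subsection{Operator convex Positivstellensatz}

\begin{theorem}[Operator convex Positivstellensatz]\label{main}
Let $L$ be a monic linear operator pencil on $\cH$, and let
$F\in B(\cE)\otimes\Rx$ be symmetric, of degree at most $2d+1$, with
$F|_{D_L}\succeq0$. Then there are a Hilbert space $\cK$, a unital
$*$-homomorphism $\pi:B(\cH)\to B(\cK)$, finitely many
$R_k\in B(\cE)\otimes\Rx$ and one $Q\in B(\cE,\cK)\otimes\Rx$, all of degree at
most $d$, such that
\begin{equation}\label{cert}
F=\sum_k R_k^*R_k+Q^*\pi(L)Q.
\end{equation}
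Moreover:
\begin{enumerate}
\item If $D_L(1)$ is bounded, then one can take all $R_k=0$.
\item After restricting $\pi$ to $C^*(L)$, one can take $\cK$ separable.
\item If $\cH$ and $\cE$ are finite-dimensional, then one can take $\cK$
finite-dimensional.
\end{enumerate}
\end{theorem}

Take $d=\lfloor\frac12\deg F\rfloor$. The case $\cE=\RR^\nu$ is
\cite[Theorem 1.5]{Z} and the case $g=1$ is \cite[Theorem 1.6]{Z}, with the
degree bound $\frac12\deg F$ in place of $\frac12\deg F+1$. The statements differ
in one other respect. In \cite{Z} it is asserted that $\cK$ is separable while
$\pi$ is defined on all of $B(\cH)$. Theorem \ref{main} provides either of these
properties, and Example \ref{nonsep} shows that in general no certificate has
both.

The proof in \cite{Z} first obtains the linear case from Arveson's extension
theorem and Stinespring's theorem. The linear case is then used twice: with
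Carath\'eodory's theorem and a compactness argument, to show that the truncated
quadratic module is closed, and with the Effros--Winkler theorem, to show that
the tuple built from a separating functional lies in $D_L$. The proof in
\cite{JKM26} establishes closedness in the product ultraweak topology, settles
bounded $D_L$, and reaches unbounded $D_L$ by approximation.

We use none of these steps. We regard $F$ itself as a functional on localizing
Hankel operators. This functional is positive, and its domain contains enough
positive operators for it to have a positive extension. The
Gelfand--Naimark--Segal (GNS) construction for the extension gives $\pi$, $Q$ and
the $R_k$. Apart from elementary Hilbert space theory, the only result we quote is
M.~Riesz's form of the Hahn--Banach theorem.

Several ingredients are borrowed. The plan of extending a map defined on
structured matrices is that of McCullough's factorization theorem \cite{McC},
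where there is no constraint and the extension is Arveson's; see also \cite{BT},
and \cite{QS} for the duality between Hankel matrices and polynomials in one
variable. Lemma \ref{positive} is the truncated GNS construction of
\cite[Proposition 2.5]{HKM12} in matrix form. Lemma \ref{interior} is a strict
feasibility statement of the kind used for strong duality in nc optimization
\cite{CKP}, and the Fock space tuple in its proof is used in \cite{JKM25,JKM26}
to bound coefficients. The passage from $L$ to $L\oplus1$ is from \cite{Z}.
Encoding an operator-valued map by a scalar functional is familiar from the proof
of Arveson's theorem \cite{Pau}. Our contribution is to see that one scalar
extension, made from the localizing operators, yields the whole theorem.

\subsection{Inclusion and equality of free spectrahedra}\label{intro-linear}
The case $d=0$ gives \cite[Theorem 1.1]{Z}, with the same correction concerning
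separability.

\begin{corollary}[Operator linear Positivstellensatz]\label{linear}
Let $L_1$, $L_2$ be monic linear operator pencils on $\cH_1$, $\cH_2$. Then
$D_{L_1}\subseteq D_{L_2}$ if and only if
$$L_2=S+V^*\pi(L_1)V$$
for an operator $S\succeq0$, a contraction $V:\cH_2\to\cK$ and a unital
$*$-homomorphism $\pi:B(\cH_1)\to B(\cK)$. If $D_{L_1}(1)$ is bounded, then one
can take $S=0$ and $V$ isometric. Statements (2) and (3) of Theorem \ref{main}
apply to $\cK$.
\end{corollary}

A \textbf{subpencil} of $L_A$ is its restriction to a nonzero closed subspace
invariant under all $A_j$. It is \textbf{whole} if it defines the same set as
$L_A$, and $L_A$ is \textbf{$\sigma$-minimal} if it is its own only whole
subpencil. Corollary \ref{linear} also leads to \cite[Theorem 1.2]{Z}.

\begin{theorem}[Linear Gleichstellensatz]\label{gleich}
Monic linear matrix pencils $L_1$, $L_2$ satisfy $D_{L_1}=D_{L_2}$ if and only if
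each $\sigma$-minimal whole subpencil of $L_1$ is unitarily equivalent to each
$\sigma$-minimal whole subpencil of $L_2$.
\end{theorem}

The bounded case is due to \cite{HKM13}; see \cite{DDSS,Vol} for other
treatments. Our argument avoids the \v Silov ideal and the case analysis of
\cite{Z}. It averages the powers of a completely positive map, as is done in
proofs of Arveson's boundary theorem \cite{Arv,Far}, and uses a commutator
identity known from the theory of fixed points of quantum channels
(cf.\ \cite{Lin}).

\subsection{Reader's guide}\label{guide}
The complete proof of Theorem \ref{main} occupies Subsections
\ref{sub-loc}--\ref{sub-proof}. Subsection \ref{sub-example} contains the
counterexample on separability. Corollary \ref{linear} and Theorem \ref{gleich}
are proved in Section \ref{sec-linear}.

\section{Operator Positivstellensatz via localizing operators}

In this section we prove Theorem \ref{main}, with $L$, $F$ and $d$ fixed as in
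its statement. We define the localizing operators, check the two hypotheses of
the following classical theorem (see, e.g., \cite[Chapter 1]{Sch}), and turn the
extension into a certificate.

\begin{theorem}[M.~Riesz]\label{riesz}
Let $\cV$ be a real vector space, $\cC\subseteq\cV$ a convex cone and
$\cU\subseteq\cV$ a subspace. Suppose that for every $v\in\cV$ there is
$u\in\cU$ with $u-v\in\cC$. Then every linear functional on $\cU$ that is
nonnegative on $\cU\cap\cC$ extends to a linear functional on $\cV$ that is
nonnegative on $\cC$.
\end{theorem}

\subsection{Moment sequences and localizing operators}\label{sub-loc}
Let $W$ be the set of words of length at most $d$, and let $x_0$ denote the empty
word. The words of length at most $2d+1$ are exactly the words
$$u^*x_jw,\qquad u,w\in W,\quad 0\le j\le g.$$
Write $\delta_w$ for the standard basis vectors of $\RR^W$ and $E_{uw}$ for the
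matrix units. Let $\Fin(\cE)$ be the space of bounded finite rank operators on
$\cE$. It is spanned by the operators $fe^*:h\mapsto\langle h,e\rangle f$.

Put $\cG=\cH\oplus\RR$ and $\cA=B(\cH)\oplus\RR\subseteq B(\cG)$, and write
$$\tilde L=L\oplus1=\sum_{j=0}^g a_jx_j,\qquad a_j\in\cA,\quad a_0=I.$$
Then $D_{\tilde L}=D_L$. Looking at the second summand we see that symmetric
matrices $Z_0,\ldots,Z_g$ satisfy
\begin{equation}\label{hom}
\sum_{j=0}^g a_j\otimes Z_j\succeq0\quad\Longrightarrow\quad Z_0\succeq0.
\end{equation}

A \textbf{moment sequence} is a family $Y=(Y_m)_{|m|\le2d+1}$ in $\Fin(\cE)$ with
$Y_{m^*}=Y_m^*$. No positivity is assumed, so moment sequences form a vector
space. The \textbf{Hankel operators} and the \textbf{localizing operator} of $Y$
are the self-adjoint operators
$$H_j(Y)=\sum_{u,w\in W}E_{uw}\otimes Y_{u^*x_jw},\qquad
M(Y)=\sum_{j=0}^g a_j\otimes H_j(Y)$$
on $\RR^W\otimes\cE$ and $\cG\otimes\RR^W\otimes\cE$, respectively. We pair
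polynomials with families in $\Fin(\cE)$ by
$$\langle F,Y\rangle=\sum_m\tr(F_m^*Y_m).$$
\textbf{Scalar moment sequences} $y$, and $H_j(y)$ and $M(y)$, are defined in the
same way with $\RR$ in place of $\cE$. If $P\in\Fin(\cE)$ is self-adjoint, then
$yP=(y_mP)_m$ is a moment sequence and $M(yP)=M(y)\otimes P$.

\subsection{Positive localizing operators}

\begin{lemma}\label{interior}
There is a scalar moment sequence $y$ with $M(y)\succeq I$ and
$H_0(y)\succeq I$.
\end{lemma}

\begin{proof}
For $j\ge1$ define $S_j$ on $\RR^W$ by $S_j\delta_w=\delta_{x_jw}$ if $|w|<d$ and
$S_j\delta_w=0$ if $|w|=d$. Put $X_0=I$ and $X_j=\epsilon(S_j+S_j^*)$, where
$\epsilon>0$ is so small that $\tilde L(X)\succeq\frac12I$. For $w\in W$, the
vector $w(X)\delta_\emptyset$ equals $\epsilon^{|w|}\delta_w$ plus a combination
of vectors $\delta_u$ with $|u|<|w|$. So the matrix $T$ with columns
$w(X)\delta_\emptyset$, $w\in W$, is invertible. Choose $c>0$ with
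$cT^*T\succeq2I$ and set
$y_m=c\langle m(X)\delta_\emptyset,\delta_\emptyset\rangle$. Then
$H_j(y)=cT^*X_jT$. Hence $H_0(y)\succeq 2I$ and
$M(y)=c(I\otimes T)^*\tilde L(X)(I\otimes T)\succeq I$.
\end{proof}

We fix this $y$. The next lemma is the only place where the hypothesis
$F|_{D_L}\succeq0$ is used.

\begin{lemma}\label{positive}
If $Y$ is a moment sequence with $M(Y)\succeq0$, then
$\langle F,Y\rangle\ge0$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the span of the ranges of the $Y_m$. It has finite
rank, and $Y_m=PY_mP$ because $Y_m^*=Y_{m^*}$. Compressing the coefficients of
$F$ to $\Ran P$ preserves both $\langle F,Y\rangle$ and positivity on $D_L$. So
we may assume that $\dim\cE<\infty$. By \eqref{hom}, $H_0(Y)\succeq0$. It
suffices to prove the inequality for $Y+tyI$ and let $t\downarrow0$, so we may
also assume that $H_0(Y)\succ0$.

Write $H_j=H_j(Y)$ and define symmetric matrices
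$$X_j=H_0^{-1/2}H_jH_0^{-1/2},\qquad 0\le j\le g.$$
Then $X_0=I$, and $X=(X_1,\ldots,X_g)$ lies in $D_L$ because
$$\tilde L(X)=(I\otimes H_0^{-1/2})M(Y)(I\otimes H_0^{-1/2})\succeq0.$$
Let $C_w:\cE\to\RR^W\otimes\cE$, $w\in W$, be the block columns of $H_0^{1/2}$.
In blocks, the identity $H_0^{1/2}X_jH_0^{1/2}=H_j$ reads
\begin{equation}\label{blocks}
C_u^*X_jC_w=Y_{u^*x_jw},\qquad u,w\in W,\quad 0\le j\le g.
\end{equation}
If $|w|<d$, then two applications of \eqref{blocks} give
$C_u^*X_jC_w=C_u^*C_{x_jw}$ for all $u\in W$. The $C_u^*$ are the block rows of
an invertible matrix, so $X_jC_w=C_{x_jw}$. By induction $C_w=w(X)C$ for all
$w\in W$, where $C=C_\emptyset$. Now \eqref{blocks} says that
$$Y_m=C^*m(X)C\qquad\text{for all }|m|\le2d+1.$$
Let $(e_i)$ be an orthonormal basis of $\cE$ and
$\gamma=\sum_ie_i\otimes Ce_i$. Then
\[
\langle F,Y\rangle
=\sum_{m,i,k}\langle F_me_i,e_k\rangle\langle m(X)Ce_i,Ce_k\rangle
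=\langle F(X)\gamma,\gamma\rangle\ge0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub-proof}
Let $\cB=\cA\otimes B(\RR^W)\otimes\Fin(\cE)$ be the algebraic tensor product. It
is a $*$-algebra of operators on $\cG\otimes\RR^W\otimes\cE$ and contains every
$M(Y)$.

\medskip
\noindent\textbf{Claim 1.} There is a linear functional $\varphi:\cB\to\RR$ with
$\varphi(Z^*)=\varphi(Z)$ for all $Z$, $\varphi(Z)\ge0$ for $Z\succeq0$, and
$\varphi(M(Y))=\langle F,Y\rangle$ for all moment sequences $Y$.

\medskip
Let $\cV$ be the self-adjoint part of $\cB$, $\cC$ the cone of positive
semidefinite operators in $\cV$, and $\cU$ the space of all $M(Y)$. If $M(Y)=0$,
then Lemma \ref{positive} for $\pm Y$ gives $\langle F,Y\rangle=0$. So
$M(Y)\mapsto\langle F,Y\rangle$ is a well-defined functional on $\cU$, and by the
same lemma it is nonnegative on $\cU\cap\cC$. Every $Z\in\cV$ is supported on
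$\cG\otimes\RR^W\otimes\Ran P$ for some finite rank projection $P$, and then
$$Z\preceq\|Z\|\,I\otimes I\otimes P\preceq\|Z\|\,M(yP)\in\cU$$
by Lemma \ref{interior}. Theorem \ref{riesz} gives $\varphi$ on $\cV$. For
general $Z\in\cB$ put $\varphi(Z)=\frac12\varphi(Z+Z^*)$.

\medskip
\noindent\textbf{Claim 2.} There are a Hilbert space $\tilde\cK$, a unital
$*$-homomorphism $\rho:\cA\to B(\tilde\cK)$ and operators
$G_w\in B(\cE,\tilde\cK)$, $w\in W$, such that
\begin{equation}\label{gram}
\langle\rho(a)G_we,G_uf\rangle=\varphi(a\otimes E_{uw}\otimes fe^*)
\qquad(a\in\cA,\ u,w\in W,\ e,f\in\cE).
\end{equation}

The symmetric bilinear form $(Z_1,Z_2)\mapsto\varphi(Z_2^*Z_1)$ on $\cB$ is
positive semidefinite. Factor out its null space and complete to get
$\tilde\cK$, and write $[Z]$ for the class of $Z$. Since
$Z^*(a^*a\otimes I\otimes I)Z\preceq\|a\|^2Z^*Z$, the formula
$\rho(a)[Z]=[(a\otimes I\otimes I)Z]$ defines a bounded operator, and $\rho$ is a
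unital $*$-homomorphism. Fix a unit vector $e_0\in\cE$ and put
$$G_we=[I\otimes E_{\emptyset w}\otimes e_0e^*].$$
Then \eqref{gram} holds because $E_{\emptyset u}^*E_{\emptyset w}=E_{uw}$ and
$(e_0f^*)^*e_0e^*=fe^*$. The linear map $G_w$ is bounded since, by Lemma
\ref{interior},
$$\|G_we\|^2=\varphi(I\otimes E_{ww}\otimes ee^*)\le\varphi(M(y\,ee^*))
=\sum_my_m\langle F_me,e\rangle.$$

\medskip
\noindent\textbf{Claim 3.} $F=G^*\rho(\tilde L)G$, where $G=\sum_{w\in W}G_ww$.

\medskip
The right-hand side is the symmetric polynomial
$$F'=\sum_{j,u,w}G_u^*\rho(a_j)G_w\;u^*x_jw.$$
By \eqref{gram}, the equality
$\tr((G_u^*\rho(a)G_w)^*T)=\varphi(a\otimes E_{uw}\otimes T)$ holds for $T=fe^*$,
and hence for all $T\in\Fin(\cE)$. So every moment sequence $Y$ satisfies
$$\langle F',Y\rangle=\sum_{j,u,w}\varphi(a_j\otimes E_{uw}\otimes Y_{u^*x_jw})
=\varphi(M(Y))=\langle F,Y\rangle.$$
Given any family $T=(T_m)_{|m|\le 2d+1}$ in $\Fin(\cE)$, apply this to
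$Y_m=T_m+T_{m^*}^*$. As $F-F'$ is symmetric,
$2\langle F-F',T\rangle=\langle F-F',Y\rangle=0$. Thus $F=F'$.

\medskip
It remains to split off the summand $1$ of $\tilde L$. The projection
$p=\rho(I_\cH\oplus0)$ commutes with $\rho(\cA)$. Put
$$\cK=\Ran p,\qquad\pi(A)=\rho(A\oplus0)|_\cK,\qquad Q=pG.$$
Then $\rho(\tilde L)=\pi(L)\oplus I$ on $\cK\oplus\cK^\perp$, so
$F=G^*(I-p)G+Q^*\pi(L)Q$. The operator matrix $[G_u^*(I-p)G_w]_{u,w\in W}$ is
positive semidefinite. Let $[R_{kw}]_{k,w\in W}$ be its square root and put
$R_k=\sum_wR_{kw}w$. Then $G^*(I-p)G=\sum_kR_k^*R_k$, which proves \eqref{cert}.

Next we prove (1). The summand $1$ was needed only for \eqref{hom}. If $D_L(1)$
is bounded, then \eqref{hom} already holds for $a_0=I_\cH$, $a_j=A_j$. Indeed,
suppose that $\sum_ja_j\otimes Z_j\succeq0$, take a vector $\xi$ and put
$t_j=\langle Z_j\xi,\xi\rangle$. Then $\sum_{j\ge1}t_jA_j\succeq-t_0I$. If
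$t_0<0$, then $(t_1,\ldots,t_g)$ is nonzero and all its positive multiples lie in
$D_L(1)$, a contradiction. So we may run the proof with $\cG=\cH$, $\cA=B(\cH)$
and $\tilde L=L$, and Claim 3 is then the required certificate.

For (2), replace $\cK$ by the closed span of the vectors $\pi(a)Q_we$ with
$a\in C^*(L)$, $w\in W$ and $e\in\cE$. This subspace is separable, reduces
$\pi(C^*(L))$ and contains the ranges of the coefficients $Q_w$ of $Q$. Finally,
under the hypothesis of (3) the algebra $\cB$ is finite-dimensional, and hence so
is $\tilde\cK$. \qed

\begin{remark}
\begin{enumerate}
\item Let $\cK_0$ be the closed span of the ranges of the $Q_w$, and let
$V:\cK_0\to\cK$ be the inclusion. Then $\cK_0$ is separable, of dimension at most
$|W|\dim\cE$, and in \eqref{cert} we may replace $\pi(L)$ by $V^*\pi(L)V$ and $Q$
by $V^*Q$. This is the form of the certificate used in \cite[Theorem 4.2]{Z} and
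\cite[Theorem A]{JKM26}.
\item The proof also works in the complex setting of \cite{JKM26}, where $D_L$
consists of hermitian tuples. Fix a conjugation on $\cE$ and replace $F_m^*$ by
the transpose of $F_m$ in the pairing. In Lemma \ref{positive}, enlarge $\Ran P$
to be invariant under the conjugation and take the $e_i$ real. Extend $\varphi$
from $\cV$ complex-linearly, and conjugate $e$ and $f$ in the rank one operators
of Claims 2 and 3. The last step of Claim 3 then gives
$\operatorname{Re}\langle F-F',T\rangle=0$ for all $T$, which suffices.
\end{enumerate}
\end{remark}

\subsection{Counterexample for separable representations of $B(\cH)$}
\label{sub-example}
We show that the restriction to $C^*(L)$ in Theorem \ref{main}.(2) cannot be
omitted, even for a scalar linear $F$. The pencil appears for another purpose in
\cite[\S3.2]{Z}. The second half of the proof is the classical argument that the
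Calkin algebra has no nonzero separable representation.

\begin{example}\label{nonsep}
Let $\Delta=\diag(\frac1{n+1})_{n\in\NN}\in B(\ell^2)$ and $L=I+(I-\Delta)x$. Then
$D_L=\{X\colon X\succeq-I\}$, so $1+x$ is positive semidefinite on $D_L$. If
$\pi:B(\ell^2)\to B(\cK)$ is a $*$-homomorphism and
$$1+x=\sum_kR_k^*R_k+\sum_kQ_k^*\pi(L)Q_k$$
for finitely many polynomials $R_k$, $Q_k$, then $\cK$ is not separable.
\end{example}

\begin{proof}
Passing to $\Ran\pi(I)$, we may assume that $\pi$ is unital. Since
$L(-1)=\Delta\succeq0$, evaluation at $-1$ gives $R_k(-1)=0$ and
$\pi(\Delta)Q_k(-1)=0$ for all $k$. If every $Q_k(-1)$ were zero, then the
right-hand side would be divisible by $(1+x)^2$. So there is a unit vector $\xi$
with $\pi(\Delta)\xi=0$.

For an infinite set $J=\{j_1<j_2<\cdots\}\subseteq\NN$, let $V_J$ be the isometry
$e_n\mapsto e_{j_n}$ of $\ell^2$. If $J\cap J'$ is finite, then $V_{J'}^*V_J$
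annihilates all but finitely many $e_n$, so it equals $T\Delta$ for a bounded
$T$. Hence the unit vectors $\pi(V_J)\xi$ and $\pi(V_{J'})\xi$ are orthogonal.
There are uncountably many infinite sets with pairwise finite intersections:
identify $\NN$ with $\mathbb Q$ and choose, for each real number, a sequence of
distinct rationals converging to it. Thus $\cK$ contains an uncountable
orthonormal set.
\end{proof}

\section{Inclusion and equality of free spectrahedra}\label{sec-linear}

In this section we apply Theorem \ref{main} to linear polynomials. Nothing here
is needed for the proof of that theorem.

\subsection{The inclusion $D_{L_1}\subseteq D_{L_2}$}

\begin{proof}[Proof of Corollary \ref{linear}]
If $D_{L_1}\subseteq D_{L_2}$, apply Theorem \ref{main} with $L=L_1$, $F=L_2$ and
$d=0$, and put $S=\sum_kR_k^*R_k$ and $V=Q$. The constant terms give $S+V^*V=I$.
So $V$ is a contraction, and it is an isometry when $S=0$. The converse holds
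because the ampliations of $\pi$ are $*$-homomorphisms and so preserve
positivity.
\end{proof}

\subsection{The equality $D_{L_1}=D_{L_2}$}
Theorem \ref{gleich} follows by composing the certificates for the two inclusions
and applying the next lemma.

\begin{lemma}\label{rigid}
Let $L_A$ be a $\sigma$-minimal monic linear matrix pencil with $A\ne0$. Suppose
that finitely many square matrices $K_i$ satisfy
$$\sum_iK_i^*K_i\preceq I,\qquad\sum_iK_i^*A_jK_i=A_j\quad(1\le j\le g).$$
Then $\sum_iK_i^*K_i=I$, and $A_jK_i=K_iA_j$ for all $i,j$.
\end{lemma}

\begin{proof}
The map $\theta(T)=\sum_iK_i^*TK_i$ is a contraction for the operator norm, so
the averages $\frac1k(\theta+\cdots+\theta^k)$ have a limit point $\Theta$ as
$k\to\infty$. All ampliations of $\Theta$ preserve positivity, and
$$\Theta\theta=\Theta,\qquad\Theta(I)\preceq I,\qquad\Theta(A_j)=A_j.$$
Let $\theta'$ and $\Theta'$ be the adjoints for the trace inner product. Then
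$\theta'(T)=\sum_iK_iTK_i^*$, and $\Theta'$ preserves positivity and fixes every
fixed point of $\theta'$. The matrix $\Omega=\Theta'(I)\succeq0$ satisfies
$\theta'(\Omega)=\Omega$, that is,
\begin{equation}\label{invariant}
\tr\big(\Omega(\theta(T)-T)\big)=0\qquad\text{for all }T.
\end{equation}
Expanding the products we get
$$\sum_i(A_jK_i-K_iA_j)^*(A_jK_i-K_iA_j)
=\theta(A_j^2)-2A_j^2+A_j\theta(I)A_j\preceq\theta(A_j^2)-A_j^2.$$
Together with \eqref{invariant} for $T=A_j^2$, this yields
\begin{equation}\label{commute}
A_jK_i\Omega^{1/2}=K_iA_j\Omega^{1/2}.
\end{equation}

\noindent\textbf{Claim.} $\Omega$ is invertible.

\medskip
By \eqref{commute}, $\theta'(A_j\Omega A_j)=A_j\theta'(\Omega)A_j=A_j\Omega A_j$.
Therefore
$$A_j\Omega A_j=\Theta'(A_j\Omega A_j)\preceq\|A_j\Omega A_j\|\,\Omega,$$
and so $A_j\Ran\Omega\subseteq\Ran\Omega$. Hence the projection $P$ onto
$\Ran\Omega$ commutes with every $A_j$. The matrix $\Theta(I-P)\succeq0$ has
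trace $\tr(\Omega(I-P))=0$, so it is zero. Since
$\pm(I-P)A_j\preceq\|A_j\|(I-P)$, it follows that
$\Theta(PA_j)=\Theta(A_j)=A_j$. In particular $P\ne0$. If
$P\otimes I+\sum_jPA_j\otimes X_j\succeq0$, then applying $\Theta$ to the first
factor and using $\Theta(P)\preceq I$ gives $L_A(X)\succeq0$. So the subpencil on
$\Ran P$ is whole, and $P=I$ by $\sigma$-minimality. This proves the claim.

The lemma now follows from \eqref{commute} and from \eqref{invariant} with $T=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gleich}]
A whole subpencil of least size is $\sigma$-minimal, and unitarily equivalent
pencils define the same set. This gives $(\Leftarrow)$. For $(\Rightarrow)$, let
$L_A$ and $L_B$ be $\sigma$-minimal with $D_{L_A}=D_{L_B}$. If one of $A$, $B$ is
zero, then $D_{L_A}(1)=D_{L_B}(1)=\RR^g$, so both are zero and $L_A=L_B=1$.
Assume that both are nonzero.

Every finite-dimensional unital $*$-representation of a full real matrix algebra
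is unitarily equivalent to a multiple of the identity representation. So
Corollary \ref{linear} gives finitely many matrices $V_i$ and $U_k$ with
$$B_j=\sum_iV_i^*A_jV_i,\quad A_j=\sum_kU_k^*B_jU_k,\quad
\sum_iV_i^*V_i\preceq I,\quad\sum_kU_k^*U_k\preceq I.$$
Apply Lemma \ref{rigid} to $L_A$ and the products $V_iU_k$. These products
commute with the $A_j$, and
$I=\sum_{i,k}U_k^*V_i^*V_iU_k\preceq\sum_kU_k^*U_k$. Hence $\sum_kU_k^*U_k=I$,
and by symmetry $\sum_iV_i^*V_i=I$. Consequently
$$B_jU_k=\sum_iV_i^*A_jV_iU_k=\sum_iV_i^*V_iU_kA_j=U_kA_j.$$

Write $A$ and $B$ as orthogonal direct sums of irreducible tuples. On each
summand of $A$ some $U_k$ is nonzero. Projecting onto a suitable summand of $B$
gives a nonzero intertwiner $T$ between the two summands. The eigenspaces of
$T^*T$ and the range of $T$ are invariant subspaces, so $T$ is a multiple of a
unitary. Thus every summand of $A$ is unitarily equivalent to a summand of $B$,
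and by symmetry the converse holds too. By $\sigma$-minimality, neither tuple has
two equivalent summands. Hence $A$ and $B$ are unitarily equivalent.
\end{proof}

\end{document}
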